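\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\rk}{rk}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zd}{\Z/2\Z}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fdiag}[1]{\langle #1\rangle}
\newcommand{\Hr}{H_Q^{(r)}}
\newcommand{\Ir}{I_Q^{(r)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Witt invariants of quaternionic forms\\ by descent from splitting fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

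Let $k$ be a field of characteristic not $2$. In the language introduced by
Serre in \cite{GMS}, an invariant of a functor $H$ on field extensions of $k$,
with values in a functor $M$, is a family of maps $H(K)\to M(K)$ which commute
with scalar extension. Serre determines the invariants of $n$-dimensional
quadratic forms with values in the Witt ring: each of them is, in exactly one
way, a $W(k)$-linear combination of the exterior powers
$\lambda^0,\dots,\lambda^n$.

Garrel \cite{G} obtains the corresponding result for anti-hermitian forms of
reduced dimension $2r$ over a quaternion algebra $Q$ with its canonical
involution $\gamma$, and thus for the orthogonal groups of algebras of index at
most $2$. Values and coefficients are now taken in the mixed Witt ring
$\widetilde{W}^{-1}(Q,\gamma)=W(k)\oplus W^{-1}(Q,\gamma)$ of \cite{G1}. The
operations $\lambda^0,\dots,\lambda^{2r}$ of \cite{G2} still generate all
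invariants, and the relations between them come from the norm form $n_Q$. The
purpose of this article is to give a short proof of that result, which is
Theorem \ref{thm_main} below.

The proof in \cite{G} applies Serre's theorem over the function field $F$ of the
conic $X$ of $Q$, and then brings the coefficients down to $k$. Descent from $F$
had been used for cohomological invariants by Berhuy \cite{Ber} (see the
introduction of \cite{QT} for a correction). In \cite{G} the descent is first
carried out for $r=1$. An explicit Morita equivalence places the coefficients in
$W(F)$, their residues are found from a generic form by means of iterated
valuations on $\mathbb{P}^2\times X$, and the exact sequences of
Qu\'eguiner-Mathieu and Tignol \cite{QT} are applied. An induction on tuples of
forms and a symmetry argument then give arbitrary $r$. The invariants with
values in $n_QW$ are handled with a versal torsor, the specialization theorems
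of \cite{GMS}, and another induction.

We keep the plan of descending Serre's coefficients, but we apply his theorem
over \emph{every} splitting field $K$, and we leave the coefficients in the
mixed Witt ring of $Q_K$, where they depend on no choice. Being unique, they are
compatible with all embeddings of splitting fields. Now each completed local
ring of $X$ contains a splitting field. So the coefficients over $F$ are locally
constant on $X$, for every $r$ and with nothing to compute, and a dimension
count shows that a locally constant class on a conic is constant (Proposition
\ref{prop_local}). The same proposition, applied to the projective line, shows
that an invariant which vanishes over all splitting fields is constant. These
two steps give the generators. We use no residue map, versal torsor,
specialization theorem or induction on $r$.

Apart from textbook facts and the basic properties of the objects in the
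statement, we quote two results, both of which are also used in \cite{G}:
Serre's theorem, and the kernel of scalar extension to $F$ (Theorem
\ref{thm_kernel}). The descent itself is proved in full. We do not claim
Proposition \ref{prop_local} as new: it is a version of the known description of
the unramified Witt groups of a conic \cite{Par,Pf,QT}, and we prove it by the
Riemann--Roch argument that Parimala used for the excellence of $F/k$ (see
\cite[Lemma 3.1]{CTS}, \cite[Prop.~2.1]{PSS}, and the history in \cite{MT}).
Comparing a class over a complete field with a class over a coefficient field is
a standard device from \cite{GMS}, and the short computation of the relations in
Section \ref{sec_gen} follows \cite{G}. What we add is the reduction of the
problem to two uses of Proposition \ref{prop_local}.

\section*{Notations and conventions}

We fix $r\in\N$ and a quaternion algebra $Q$ over $k$, which may be split. We
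write $Q_0$ for its pure part and $n_Q\in W(k)$ for the class of its norm form.
All fields contain $k$, and all embeddings are $k$-linear. A \emph{splitting
field} is a field $K$ such that $Q_K$ is split. Our functors commute with
filtered unions of fields, so it makes no difference whether invariants are
defined on all extensions or only on finitely generated ones. We write $\Inv_K$
for invariants defined on the extensions of $K$, and $\Inv=\Inv_k$.

Forms are nondegenerate and defined on finitely generated right modules. A form
$h$ is anisotropic if $h(v,v)\neq 0$ for all $v\neq 0$; every Witt class
contains such a form. We say that an element \emph{comes from} a subfield if it
is in the image of scalar extension.

If $p$ is a closed point of a smooth curve with function field $E$, then $\cO_p$
is its local ring, $\kappa_p$ its residue field, and
$\widehat{\cO}_p\subset\widehat{E}_p$ are the completions at $p$.

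\section{Mixed Witt rings}

We recall what we need from \cite{G1,G2}.

\subsection{The ring and its $\lambda$-operations}

For a field $K$, let $\Hr(K)$ be the set of anti-hermitian forms of reduced
dimension $2r$ over $(Q_K,\gamma_K)$, up to isometry, and put
\[ M(K)=\widetilde{W}^{-1}(Q_K,\gamma_K)=W(K)\oplus W^{-1}(Q_K,\gamma_K). \]
This is a commutative $\Zd$-graded $W(K)$-algebra, functorial in $K$. An
anti-hermitian form $h$ has $\lambda$-powers $\lambda^d(h)\in M(K)$, which are
homogeneous of degree $d$ modulo $2$ and commute with scalar extension. The
series $\lambda_T(h)=\sum_d\lambda^d(h)T^d$ satisfies
\begin{align}
  \lambda_T(h\perp h') &= \lambda_T(h)\lambda_T(h'), \label{eq_sum}\\
  \lambda_T(\fdiag{z}_\gamma) &= 1+\fdiag{z}_\gamma T+\fdiag{\Nrd(z)}T^2.
  \label{eq_rank_one}
\end{align}
Here $z$ is an invertible pure quaternion and $\fdiag{z}_\gamma$ is the form
$(x,y)\mapsto\gamma(x)zy$. If $Q_K$ is a division algebra, each element of
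$\Hr(K)$ is an orthogonal sum $\fdiag{z_1,\dots,z_r}_\gamma$ of such forms.

\subsection{The split case}

Let $K$ be a splitting field. A Morita equivalence between $(Q_K,\gamma_K)$ and
$(K,\Id)$ gives, naturally in $L/K$, a bijection $h\mapsto q_h$ from $\Hr(L)$ to
the set $\Quad_{2r}(L)$ of isometry classes of $2r$-dimensional quadratic forms.
It also gives a natural ring isomorphism
\begin{equation}\label{eq_split}
  M(L)\simeq W(L)\oplus W(L)e,\qquad e^2=1,\qquad\text{with}\quad
  \lambda^d(h)\longmapsto\lambda^d(q_h)e^d.
\end{equation}
We only need the existence of these identifications.

\section{Generic splitting and descent}

\subsection{The kernel of generic splitting}

Let $X$ be the projective conic defined by the norm form on $Q_0$. It has a
$K$-point exactly when $K$ is a splitting field. In particular, the function
field $K(X)$ of $X_K$ is a splitting field for every $K$. We put $F=k(X)$.

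\begin{thm}\label{thm_kernel}
  For every field $K$, the kernel of $M(K)\to M(K(X))$ is $n_QW(K)$.
\end{thm}

If $Q_K$ is split, then $n_Q$ vanishes over $K$, and by (\ref{eq_split}) this is
the injectivity of $W(K)\to W(K(t))$. Otherwise, the even part is the classical
description of the Witt kernel of a Pfister neighbour \cite[Ch.~X]{Lam}, and the
injectivity on the odd part is due to Dejaiffe \cite{Dej} and to Parimala,
Sridharan and Suresh \cite{PSS}. Both parts can also be read at the left end of
the sequences (1.2) and (1.3) of \cite{QT}.

\subsection{Locally constant classes on a conic}

The two components of $M$ can be treated together. Let $A$ be $k$ or $Q$. By a
\emph{space} $(V,h)$ over a field $E$ we mean a symmetric bilinear space over
$E$ if $A=k$, and an anti-hermitian space over $(Q_E,\gamma_E)$ if $A=Q$. Put
$b=\Trd_A\circ h$, a symmetric or alternating $E$-bilinear form. We have
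\begin{equation}\label{eq_trace}
  b(v,wa)=\Trd_A(h(v,w)a)\qquad (v,w\in V,\ a\in A).
\end{equation}
Since the trace form of $A$ is nondegenerate, an $A_E$-submodule has the same
orthogonal for $b$ as for $h$. In particular $b$ is nondegenerate.

Let $R\supset k$ be a discrete valuation ring with fraction field $E$. We call
an $R$-lattice $\Lambda\subset V$ \emph{unimodular} if it is stable under $A$
and $b$ restricts to a perfect pairing $\Lambda\times\Lambda\to R$. In that case
$h(\Lambda,\Lambda)\subset A\otimes_k R$, by (\ref{eq_trace}).

\begin{lem}\label{lem_lattice}
  If the Witt class of $V$ comes from a field $L$ with $k\subset L\subset R$,
  then $V$ contains a unimodular lattice.
\end{lem}

\begin{proof}
  We have $V\perp P\simeq U_E\perp P'$, with $U$ a space over $L$ and $P,P'$
  hyperbolic. Adding a hyperbolic space to both sides, we may assume that $P'$
  is the hyperbolic space on a free $A_E$-module, and absorb it in $U$. Then
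  $V\perp P\simeq U_E$ contains the unimodular lattice $\Lambda=U\otimes_L R$.

  Let $N$ be a Lagrangian submodule of $P$, so that $N^\perp=V\oplus N$. The
  $R$-module $\Lambda\cap N$ is a totally isotropic direct summand of $\Lambda$,
  with orthogonal $\Lambda\cap N^\perp$. Hence $b$ induces a perfect pairing on
  $(\Lambda\cap N^\perp)/(\Lambda\cap N)$, which is an $A$-stable lattice in
  $N^\perp/N\simeq V$.
\end{proof}

\begin{prop}\label{prop_local}
  Let $C$ be a smooth projective conic over a field $K$ (possibly
  $C\simeq\mathbb{P}^1_K$), let $E=K(C)$ and let $x\in M(E)$. Assume that $x$ is
  locally constant, in the sense that for every closed point $p$ the class
  $x_{\widehat{E}_p}$ comes from some field $L$ with
  $K\subset L\subset\widehat{\cO}_p$. Then $x$ comes from $K$.
\end{prop}

\begin{proof}
  We may assume that $x$ is homogeneous, and represent it by an anisotropic
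  space $(V,h)$. Fix an $E$-basis of $V$. For all but finitely many $p$, its
  $\cO_p$-span is unimodular; call it $\Lambda_p$. At each remaining point,
  Lemma \ref{lem_lattice} gives a unimodular $\widehat{\cO}_p$-lattice in
  $V\otimes_E\widehat{E}_p$. This lattice is the completion of its intersection
  $\Lambda_p$ with $V$, so $\Lambda_p$ is a unimodular $\cO_p$-lattice.

  The $\Lambda_p$ are the stalks of a vector bundle $\cV$ on $C$ with generic
  fibre $V$. The form $b$ identifies $\cV$ with its dual, so $\deg\cV=0$. Let
  $S=H^0(C,\cV)=\bigcap_p\Lambda_p$. As $C$ has genus $0$, the Riemann--Roch
  theorem gives
  \begin{equation}\label{eq_rr}
    \dim_K S\geqslant\deg\cV+\rk\cV=\dim_E V.
  \end{equation}
  Now $S$ is a finitely generated $A_K$-module, on which $h$ takes values in
  $A\otimes_k\bigcap_p\cO_p=A_K$. The restriction of $h$ to $S$ is anisotropic,
  hence nondegenerate. The natural map $S\otimes_K E\to V$ preserves the forms,
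  so it is injective, and by (\ref{eq_rr}) it is bijective. Thus $x$ is the
  extension of the class of $(S,h)$.
\end{proof}

\subsection{Descent from splitting fields}

\begin{coro}\label{cor_descent}
  Suppose given an element $c_K\in M(K)$ for every splitting field $K$, such
  that $(c_K)_L=c_L$ for every embedding $K\to L$. Then there is $x\in M(k)$
  such that $c_K=x_K$ for every splitting field $K$.
\end{coro}

\begin{proof}
  Let $p$ be a closed point of $X$, and let $L$ be the separable closure of $k$
  in $\kappa_p$. Since $\kappa_p$ splits $Q$ and $[\kappa_p:L]$ is odd, $L$
  splits $Q$. By Hensel's lemma, $L$ embeds in $\widehat{\cO}_p$ over $k$. The
  classes $c_F$ and $c_L$ both extend to $c_{\widehat{F}_p}$. So $c_F$ is
  locally constant, and Proposition \ref{prop_local} gives $x\in M(k)$ with
  $c_F=x_F$.

  For any splitting field $K$, the class $c_K-x_K$ vanishes over $K(X)$, because
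  that field contains $F$. It is therefore zero, by the split case of Theorem
  \ref{thm_kernel}.
\end{proof}

\section{The module of invariants}

Our object of study is the $M(k)$-module $\Ir=\Inv(\Hr,M)$. It contains the
$\lambda^d$, and its constant elements are the multiples of $\lambda^0=1$.

\subsection{Invariants over splitting fields}

Serre's theorem \cite[Thm 27.16]{GMS} says that, for every field $K$ of
characteristic not $2$, the $W(K)$-module $\Inv_K(\Quad_n,W)$ is free with basis
$\lambda^0,\dots,\lambda^n$.

\begin{lem}\label{lem_split}
  If $K$ is a splitting field, then $\lambda^0,\dots,\lambda^{2r}$ form a basis
  of the $M(K)$-module $\Inv_K(\Hr,M)$.
\end{lem}

\begin{proof}
  Apply Serre's theorem to both components in (\ref{eq_split}). It shows that
  the invariants $h\mapsto\lambda^d(q_h)$, for $0\leqslant d\leqslant 2r$, form
  a basis over $W(K)\oplus W(K)e$. Multiplying them by the units $e^d$ gives
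  another basis.
\end{proof}

\begin{prop}\label{prop_coefficients}
  For every $\alpha\in\Ir$, there are $x_0,\dots,x_{2r}\in M(k)$ such that
  $\alpha-\sum_d x_d\lambda^d$ vanishes over all splitting fields.
\end{prop}

\begin{proof}
  Let $K$ be a splitting field. By Lemma \ref{lem_split}, the restriction of
  $\alpha$ to the extensions of $K$ is $\sum_d c_{d,K}\lambda^d$ for unique
  $c_{d,K}\in M(K)$. If we restrict this equality along an embedding $K\to L$,
  uniqueness over $L$ gives $(c_{d,K})_L=c_{d,L}$. We conclude by applying
  Corollary \ref{cor_descent} for each $d$.
\end{proof}

\subsection{Invariants which vanish over splitting fields}

We need the following instance of Hensel's lemma.

\begin{lem}\label{lem_hensel}
  Let $\kappa$ be a field, and let $u\in Q_0\otimes_k\kappa[[\pi]]$ have an
  invertible constant term $z$. Then $\fdiag{u}_\gamma\simeq\fdiag{z}_\gamma$
  over $\kappa((\pi))$.
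\end{lem}

\begin{proof}
  The element $v=z^{-1}u$ is congruent to $1$ modulo $\pi$, and
  $\gamma(v)=uz^{-1}=zvz^{-1}$. The binomial series, whose coefficients lie in
  $\Z[1/2]$, gives a square root $s=\sum_n\binom{1/2}{n}(v-1)^n$ of $v$, and
  again $\gamma(s)=zsz^{-1}$. Hence $\gamma(s)zs=zs^2=u$.
\end{proof}

\begin{prop}\label{prop_constant}
  An invariant $\beta\in\Ir$ which vanishes over all splitting fields is
  constant.
\end{prop}

\begin{proof}
  The values of $\beta$ over a field $K$ vanish over $K(X)$, so they lie in
  $W(K)$ by Theorem \ref{thm_kernel}. Fix an invertible $i\in Q_0$, and put
  $h_0=\fdiag{i,\dots,i}_\gamma\in\Hr(k)$. We show that $\beta(h)=\beta(h_0)_K$
  for every $K$ and every $h\in\Hr(K)$.

  The perfect closure of $K$ is a union of extensions of odd degree, so $W(K)$
  injects in its Witt ring by Springer's theorem. We may thus assume that $K$ is
  perfect. We may also assume that $Q_K$ is a division algebra, since otherwise
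  both sides are zero. Write $h=\fdiag{z_1,\dots,z_r}_\gamma$. As $Q_0$ has
  dimension $3$, we can choose pure quaternions $w_m\in Q_K$ with
  $w_m\notin Ki+Kz_m$. Over $E=K(t)$, put
  \[ u_m=i+tw_m+t^2z_m,\qquad g=\fdiag{u_1,\dots,u_r}_\gamma\in\Hr(E). \]

  Let $p$ be a closed point of $\mathbb{P}^1_K$. If $p=\infty$, we replace each
  $u_m$ by $t^{-2}u_m$, which does not change the isometry class of $g$. Then
  $u_m$ is regular at $p$, and its value $u_m(p)$ is nonzero: it is $i$ at $0$,
  it is $z_m$ at $\infty$, and elsewhere it lies outside
  $\kappa_p i+\kappa_p z_m$. Since $K$ is perfect,
  $\widehat{\cO}_p\simeq\kappa_p[[\pi]]$ as a $K$-algebra. If $\kappa_p$ splits
  $Q$, then so does $\widehat{E}_p$, and $\beta(g)_{\widehat{E}_p}=0$.
  Otherwise $Q_{\kappa_p}$ is a division algebra, the $u_m(p)$ are invertible,
  and Lemma \ref{lem_hensel} gives
  \begin{equation}\label{eq_value}
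    \beta(g)_{\widehat{E}_p}
    =\beta\bigl(\fdiag{u_1(p),\dots,u_r(p)}_\gamma\bigr)_{\widehat{E}_p}.
  \end{equation}
  In both cases $\beta(g)_{\widehat{E}_p}$ comes from $\kappa_p$.

  By Proposition \ref{prop_local}, $\beta(g)=y_E$ for some $y\in W(K)$. Since
  $W(K)\to W(K((\pi)))$ is injective, equation (\ref{eq_value}) at $p=0$ and at
  $p=\infty$ gives $\beta(h_0)_K=y=\beta(h)$.
\end{proof}

\section{Generators and relations}\label{sec_gen}

\begin{lem}\label{lem_relations}
  In $\Ir$, we have $n_Q\lambda^{2j+1}=0$ and
  $n_Q\lambda^{2j}=\binom{r}{j}n_Q$ for all $j\in\N$.
\end{lem}

\begin{proof}
  We must show that $n_Q\lambda_T(h)=n_Q(1+T^2)^r$ for $h\in\Hr(K)$. Both sides
  vanish if $Q_K$ is split, so we may assume that
  $h=\fdiag{z_1,\dots,z_r}_\gamma$. The class $n_Q\fdiag{z_m}_\gamma$ is odd and
  vanishes over $K(X)$, so it is zero by Theorem \ref{thm_kernel}. Also
  $n_Q\fdiag{\Nrd(z_m)}=n_Q$, because the norm is multiplicative. So
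  (\ref{eq_rank_one}) gives $n_Q\lambda_T(\fdiag{z_m}_\gamma)=n_Q(1+T^2)$, and
  we conclude with (\ref{eq_sum}).
\end{proof}

We can now prove the main theorem of \cite{G}.

\begin{thm}\label{thm_main}
  Let $Q$ be a quaternion algebra over a field $k$ of characteristic not $2$,
  and let $r\in\N$. Every invariant in $\Ir$ can be written
  \[ \alpha=\sum_{d=0}^{2r}x_d\lambda^d\qquad\text{with }
     x_0,\dots,x_{2r}\in\widetilde{W}^{-1}(Q,\gamma). \]
  Such a combination is constant exactly when $x_1,\dots,x_{2r}$ all lie in
  $n_QW(k)$, and its value is then $\sum_{j=0}^{r}\binom{r}{j}x_{2j}$.
\end{thm}

\begin{proof}
  By Propositions \ref{prop_coefficients} and \ref{prop_constant}, every
  invariant differs from a combination of $\lambda^0,\dots,\lambda^{2r}$ by a
  constant, which we can add to the coefficient of $\lambda^0$.

  If $\sum_d x_d\lambda^d$ is constant, Lemma \ref{lem_split} over $F$ shows
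  that $(x_d)_F=0$ for $d>0$, so $x_d\in n_QW(k)$ by Theorem \ref{thm_kernel}.
  Conversely, if $x_d\in n_QW(k)$ for all $d>0$, Lemma \ref{lem_relations} shows
  that $\sum_d x_d\lambda^d$ is the constant $\sum_j\binom{r}{j}x_{2j}$.
\end{proof}

In other words, the $\widetilde{W}^{-1}(Q,\gamma)$-module $\Ir$ has generators
$\lambda^0,\dots,\lambda^{2r}$ and defining relations
\[ n_Q\lambda^{2j-1}=0,\qquad n_Q\lambda^{2j}=\binom{r}{j}n_Q\lambda^0
   \qquad(1\leqslant j\leqslant r). \]
Its even part $\Inv(\Hr,W)$ consists of the combinations with $x_d\in W(k)$ for
$d$ even and $x_d\in W^{-1}(Q,\gamma)$ for $d$ odd.

\begin{thebibliography}{99}

\bibitem{Ber}
G.~Berhuy. Cohomological invariants of quaternionic skew-hermitian forms.
\emph{Arch. Math.} 88 (2007), 434--447.

\bibitem{CTS}
J.-L.~Colliot-Th\'el\`ene and R.~Sujatha. Unramified Witt groups of real
anisotropic quadrics. \emph{Proc. Sympos. Pure Math.} 58, Part 2 (1995),
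127--147.

\bibitem{Dej}
I.~Dejaiffe. Formes antihermitiennes devenant hyperboliques sur un corps de
d\'eploiement. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 332 (2001),
105--108.

\bibitem{GMS}
S.~Garibaldi, A.~Merkurjev and J.-P.~Serre. \emph{Cohomological Invariants in
Galois Cohomology}. University Lecture Series 28, AMS, 2003.

\bibitem{G1}
N.~Garrel. Mixed Witt rings of algebras with involution. arXiv:1903.07255.

\bibitem{G2}
N.~Garrel. Lambda-operations for hermitian forms over algebras with involution.
arXiv:2304.02617.

\bibitem{G}
N.~Garrel. Witt invariants of quaternionic forms. arXiv:2504.08920.

\bibitem{Lam}
T.~Y.~Lam. \emph{Introduction to Quadratic Forms over Fields}. Graduate Studies
in Mathematics 67, AMS, 2005.

\bibitem{MT}
A.~Merkurjev and J.-P.~Tignol. Excellence of function fields of conics.
\emph{Enseign. Math.} 62 (2016), 421--456.

\bibitem{Par}
R.~Parimala. Witt groups of conics, elliptic, and hyperelliptic curves.
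\emph{J. Number Theory} 28 (1988), 69--93.

\bibitem{PSS}
R.~Parimala, R.~Sridharan and V.~Suresh. Hermitian analogue of a theorem of
Springer. \emph{J. Algebra} 243 (2001), 780--789.

\bibitem{Pf}
A.~Pfister. Quadratic lattices in function fields of genus $0$.
\emph{Proc. London Math. Soc.} 66 (1993), 257--278.

\bibitem{QT}
A.~Qu\'eguiner-Mathieu and J.-P.~Tignol. Witt groups of Severi--Brauer varieties
and of function fields of conics. \emph{\'Epijournal G\'eom. Alg\'ebrique} 9
(2025), Article No.~4.

\end{thebibliography}

\end{document}
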